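\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{Square-free integers with digits 0 and 1 in base six}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Erd\H{o}s--Mauduit--S\'ark\"ozy conjecture on square-free integers with digits $0$ and $1$ is proved in base $6$, the first base beyond the 1996 theorem of Filaseta and Konyagin. More generally, we count asymptotically the $k$-free members of any missing-digit set whose dimension $\alpha$ satisfies $\alpha+1/\alpha<k+1$. In particular, infinitely many cube-free integers have only the decimal digits $0$ and $1$. The proof rests on a bound for large power divisors, obtained by freeing a window of digits and separating the blocks on its two sides.
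\end{abstract}

\maketitle
\tableofcontents

\section*{Notation}

$b,k\ge2$ are fixed integers. A power of $b$ is a number $b^j$ with $j\ge0$ an integer.

$X=b^L$ with $L\ge1$ an integer.

$\mathcal D\subseteq\{0,\dots,b-1\}$ is a set of $t\ge2$ digits, and $g=\gcd\{d-d':d,d'\in\mathcal D\}$.

$\mathscr W$ is the set of positive integers whose base-$b$ digits all lie in $\mathcal D$.

$\mathscr W^*$ is the set of $a\in\mathscr W$ such that $p^k\nmid a$ for every prime $p\mid bg$.

$\mathscr W(x)=\mathscr W\cap[1,x]$ and $\mathscr W^*(x)=\mathscr W^*\cap[1,x]$.

$n\sim N$ means $N<n\le2N$.

$e(x)=e^{2\pi ix}$, $e_q(x)=e(x/q)$ and $\widehat\theta(\xi)=\int\theta(x)e(-\xi x)\,dx$.

$\overline n$ is the inverse of $n$ modulo $q$, and $\sum^*_{r(q)}$ runs over the units modulo $q$.

$\|x\|$ is the distance from $x$ to the nearest integer.

Implied constants may depend on $b,k,\mathcal D$ and on the constants $\alpha,K$ in \eqref{eq:thin}.

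\section{Introduction}

In 1931, Estermann \cite{Est} showed that $n^2+1$ is square-free for a positive proportion of integers $n$. The analogue for cubic polynomials had to wait for Hooley \cite{Hoo} in 1967, and quartics were treated only in a preprint of 2026 \cite{OAI}. More than half of all integers are square-free. What makes it so hard to find them in a sparse set?

Divisibility by small squares is a matter of distribution in residue classes, which is often well understood. The difficulty is to rule out that most members of the set are divisible by a \emph{large} square, and this calls for some structure in the set.

Sets defined by their digits have such structure. The set $\mathscr W$ has \emph{dimension} $\alpha=\log t/\log b$, in the sense that $|\mathscr W(x)|\asymp x^\alpha$ for $x\ge b$. Its distribution in residue classes was studied by Erd\H{o}s--Mauduit--S\'ark\"ozy \cite{EMS} and Konyagin \cite{Kon}. Dartyge--Mauduit \cite{DM} found almost-primes in such sets, and Maynard \cite{May} found primes when one decimal digit is missing. The thinnest case, that of two digits, is the subject of the following conjecture from \cite{EMS}.

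\medskip
\noindent\textbf{Conjecture.} \emph{In every base $b$, infinitely many square-free integers have no digits other than $0$ and $1$.}
\medskip

Filaseta--Konyagin \cite{FK} settled the bases $b=3,4,5$ in 1996. They also remark that their method adapts to sets of three decimal digits. For general digit sets, \cite[Theorem 4]{EMS} gives an asymptotic formula for $k$-free integers when $\alpha>1/k$. To our knowledge, no base $b\ge6$ has been settled unconditionally. The problem is recorded as open by Carrillo Santana \cite{CS} and by Bazlov \cite{Baz}, who proves its analogue over finite fields.

Two other digital problems are closely related. Dietmann--Elsholtz--Shparlinski \cite{DES} counted square-free integers with fewer than $40\%$ of their bits prescribed. Johnston--Kerr \cite{JK} and Tuxanidy \cite{Tux} obtained asymptotic formulas for square-free palindromes, which form a set of dimension $1/2$.

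\subsection{Main results}

We prove the conjecture for $b=6$, where $\alpha=0.3868\ldots$. Our method does not reach $b\ge7$, and the conjecture remains open there.

The first theorem concerns large power divisors. Let $\mathcal C$ be a set of integers in $[X/b,X)$. For powers $A,B$ of $b$ with $AB\le X$, define
\[
\mathcal C(A,B)=\{\lfloor a/A\rfloor\bmod B:\ a\in\mathcal C\}\subseteq\{0,\dots,B-1\}.
\]
This is the set of digit blocks that $\mathcal C$ shows in a given window. We call $\mathcal C$ \emph{$\alpha$-thin} if, for a fixed constant $K$ and all such $A,B$,
\begin{equation}\label{eq:thin}
|\mathcal C(A,B)|\le KB^\alpha.
\end{equation}
The set $\mathscr W\cap[X/b,X)$ is $\alpha$-thin with $\alpha=\log t/\log b$ and $K=1$. Put
\[
R(\mathcal C,N)=\sum_{\substack{n\sim N\\(n,b)=1}}\ \sum_{\substack{a\in\mathcal C\\ n^k\mid a}}1.
\]
Treating each $n$ separately gives $R(\mathcal C,N)\ll X^\alpha N^{1-k\alpha}$ (Lemma \ref{lem:trivial}), which is useful only for $\alpha>1/k$. We gain a further factor of essentially $N^{\alpha(1-\alpha)}$.

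\begin{thm}\label{thm:divisors}
Let $0<\alpha\le1/2$ and $\delta=k\alpha-1+\alpha(1-\alpha)$. For every $\alpha$-thin set $\mathcal C\subseteq[X/b,X)$ and every $N\ge1$,
\[
R(\mathcal C,N)\ll X^\alpha N^{-\delta}\sqrt{\log 2N}.
\]
\end{thm}

Since $\delta=\alpha(k+1-\alpha-1/\alpha)$, this leads to the following asymptotic formula. The primes dividing $bg$ are the only ones at which the digits impose a bias.

\begin{thm}\label{thm:asymptotic}
Suppose that $\alpha=\log t/\log b$ satisfies
\begin{equation}\label{eq:condition}
\alpha+\frac1\alpha<k+1.
\end{equation}
Then there is a $\sigma>0$ such that, for $x\ge b$,
\[
\sum_{\substack{a\in\mathscr W(x)\\ a\ k\text{-free}}}1
=\frac{|\mathscr W^*(x)|}{\zeta(k)}\prod_{p\mid bg}\Big(1-\frac1{p^k}\Big)^{-1}
+O\big(x^\alpha e^{-\sigma\sqrt{\log x}}\big).
\]
Moreover, if $\mathscr W$ contains one $k$-free integer with at least $k$ digits, then $|\mathscr W^*(x)|\gg x^\alpha$ for all large $x$.
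\end{thm}

For $k=2$, condition \eqref{eq:condition} reads $\alpha>(3-\sqrt5)/2=0.3819\ldots$. For example, it admits any three digits in every base up to $17$, whereas $\alpha>1/2$ stops at base $8$. With two digits we obtain the following.

\begin{cor}\label{cor:main}
\textup{(A)} Among the integers written with the digits $0$ and $1$ in base $6$, the square-free ones have relative density $27/(4\pi^2)$.

\textup{(B)} For $3\le b\le13$, a positive proportion of the integers written with the digits $0$ and $1$ in base $b$ are cube-free. For $b=10$ the relative density is $125/(124\zeta(3))$.

\textup{(C)} For every pair of decimal digits other than $\{0,8\}$, infinitely many cube-free integers use only those two digits.
\end{cor}

\subsection{Structural ingredients}

Let $q,Y$ be powers of $b$. We cut each $a\in\mathcal C$ into four blocks of digits,
\begin{equation}\label{eq:blocks}
a=v+qy+qY(w+qz),\qquad 0\le v,w<q,\quad 0\le y<Y,
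\end{equation}
and we allow $y$ to take every value. This covers $\mathcal C$ by short arithmetic progressions and enlarges our count of its elements by a factor $Y^{1-\alpha}$. We can afford this loss because the expected number of pairs $(a,n)$ is only $X^\alpha N^{1-k}$. Poisson summation then produces the phases
\[
e_q\big(hv\overline n^{\,k}\big)\,e\Big(-\frac{hY(w+qz)}{n^k}\Big),\qquad |h|\ll N^k/Y.
\]

Freeing the middle digits is a technique from the study of palindromes, found in Cilleruelo--Luca--Shparlinski \cite{CLS} and, combined with Poisson summation, in \cite{JK,Tux}. We also fix the outer block $z$ and retain only the digits next to the freed window, so as to lower the conductors. This device is Tuxanidy's $A$-type process \cite[\S1.3]{Tux}.

\subsection{Separating the two conductors}

In a palindrome, the blocks $v$ and $w$ determine one another. Here they vary independently, and the sum over $n$ takes the form
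\[
\sum_{n\sim N}G(n)f(n).
\]
The factor $G$ is a sum over $v$ and has period $q$. The factor $f$ is a sum over $w$ with an archimedean phase. Cauchy--Schwarz separates the two. For $q\le N$, \emph{each} has square-root cancellation in mean square, so we save $q^\alpha$ in all.

We are free to position the window, and we take $q\asymp N$ whenever $a$ has enough digits. The zero frequency and the other frequencies then contribute, respectively,
\[
X^\alpha Y^{1-\alpha}N^{1-k}\qquad\text{and}\qquad X^\alpha Y^{-\alpha}N^{1-\alpha}.
\]
These are equal when $Y=N^{k-\alpha}$, and their common value is $X^\alpha N^{-\delta}$.

When $N$ is too large for this, we shorten $q$ and compensate by shifting $n$ by multiples of $q$. This is the $q$-analogue of van der Corput's method (Heath-Brown \cite{HB}; see \cite{JK} for a hybrid version). The leading block $z$ supplies the oscillation that makes the shifted correlations small.

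\section{Paper structure}

Section \ref{sec:lemmas} collects the tools. Section \ref{sec:translation} reduces $R(\mathcal C,N)$ to exponential sums. Sections \ref{sec:large-q} and \ref{sec:large-N} treat the ranges where the conductors are comparable to $N$ and smaller than $N$, and Section \ref{sec:proof1} deduces Theorem \ref{thm:divisors}. Small power divisors are handled in Section \ref{sec:small}. Theorem \ref{thm:asymptotic} and Corollary \ref{cor:main} are proved in Section \ref{sec:proof2}.

\section{Preparatory lemmas}\label{sec:lemmas}

\begin{lem}[Poisson summation]\label{lem:poisson}
There is an even Schwartz function $\theta\ge0$ such that $\theta\ge1$ on $[-1,1]$ and $\widehat\theta$ is supported in $[-1,1]$. For $\lambda>0$ and real $x$ it satisfies
\[
\sum_{j\in\mathbb Z}\theta\Big(\frac{j+x}{\lambda}\Big)=\lambda\sum_{h\in\mathbb Z}\widehat\theta(\lambda h)e(hx).
\]
\end{lem}

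\begin{proof}
Let $\psi\ge0$ be smooth, even, nonzero and supported in $[-1/8,1/8]$. Then $\widehat\psi$ is real, and $\widehat\psi\ge\cos(\pi/4)\int\psi$ on $[-1,1]$. Take for $\theta$ a large multiple of $\widehat\psi^{\,2}$. The identity is the Poisson summation formula.
\end{proof}

\begin{lem}[Large sieve]\label{lem:sieve}
Let $0<\Delta\le1/2$, and let $\xi_1,\dots,\xi_J$ be real numbers with $\|\xi_i-\xi_j\|\ge\Delta$ for $i\ne j$. For every integer $q\ge1$ and all complex $c_w$,
\[
\sum_{j\le J}\Big|\sum_{0\le w<q}c_we(w\xi_j)\Big|^2\le(q+\Delta^{-1})\sum_{0\le w<q}|c_w|^2.
\]
\end{lem}

\begin{proof}
See \cite[Theorem 7.7]{IK}.
\end{proof}

\begin{lem}[Kusmin--Landau]\label{lem:KL}
Let $\phi$ be real and continuously differentiable on an interval $I$, with $\phi'$ monotonic and $\|\phi'\|\ge\lambda>0$ there. Then $\sum_{n\in I}e(\phi(n))\ll\lambda^{-1}$.
\end{lem}

\begin{proof}
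See \cite[Theorem 2.1]{GK}.
\end{proof}

\begin{lem}[Multiples in thin sets]\label{lem:trivial}
Let $0<\alpha\le1$ and let $\mathcal C\subseteq[X/b,X)$ be $\alpha$-thin. For every $n\ge1$, the number of multiples of $n^k$ in $\mathcal C$ is $O(X^\alpha n^{-k\alpha})$.
\end{lem}

\begin{proof}
We may assume $n^k<X$. Let $A$ be the largest power of $b$ not exceeding $n^k$. Each interval $[jA,(j+1)A)$ contains at most one multiple of $n^k$, and $\mathcal C$ meets $|\mathcal C(A,X/A)|\le K(X/A)^\alpha$ of these intervals.
\end{proof}

\begin{lem}[Arithmetic mean square]\label{lem:arith}
Let $q$ be a power of $b$, let $V\subseteq\{0,\dots,q-1\}$, and let $h\ge1$ be an integer. Then
\[
\sideset{}{^*}\sum_{r(q)}\Big|\sum_{v\in V}e_q\big(hv\overline r^{\,k}\big)\Big|^2\ll(h,q)\,q\,|V|.
\]
\end{lem}

\begin{proof}
Modulo a prime power, the congruence $r^k\equiv1$ has at most $2k$ solutions. Every prime factor of $q$ divides $b$, so the map $r\mapsto\overline r^{\,k}$ on the units modulo $q$ has fibres of size $O(1)$. The sum is therefore
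\[
\ll\sum_{s(q)}\Big|\sum_{v\in V}e_q(hvs)\Big|^2=q\,\#\{(v,v')\in V^2: q\mid h(v-v')\}.
\]
Each $v$ leaves at most $(h,q)$ choices of $v'$.
\end{proof}

\begin{lem}[Archimedean mean square]\label{lem:arch}
Let $q$ be an integer with $1\le q\le N$, let $W\subseteq\{0,\dots,q-1\}$, and let $0<\beta\le2^k$. Then
\[
\sum_{n\sim N}\Big|\sum_{w\in W}e\big(\beta w(N/n)^k\big)\Big|^2\ll\frac{N|W|}{\beta}.
\]
\end{lem}

\begin{proof}
The points $\beta(N/n)^k$, for $n\sim N$, lie in $(0,2^k]$. Any two of them differ by at least $k\beta N^k(2N)^{-k-1}\gg\beta/N$. Split $(0,2^k]$ into $O(1)$ intervals of length $1/2$. Within each interval the points are spaced by $\gg\beta/N$ modulo $1$. Now apply Lemma \ref{lem:sieve}, noting that $q\ll N/\beta$.
\end{proof}

\begin{lem}[Sums of GCDs]\label{lem:gcd}
If $q$ is a power of $b$ and $H\ge1$, then
\[
\sum_{1\le h\le2^kH}\sqrt{(h,q)/h}\ll\sqrt H.
\]
\end{lem}

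\begin{proof}
Write $h=dj$ with $d=(h,q)$. The sum is at most
\[
\sum_{d\mid q}\ \sum_{1\le j\le2^kH/d}j^{-1/2}\ll\sqrt H\sum_{d\mid q}d^{-1/2}\le\sqrt H\prod_{p\mid b}(1-p^{-1/2})^{-1}.\qedhere
\]
\end{proof}

\section{Power divisors and freed digits}\label{sec:translation}

In Sections \ref{sec:translation}--\ref{sec:proof1} we work under the hypotheses of Theorem \ref{thm:divisors} and write $R=R(\mathcal C,N)$. If $N^k\ge X$, then $R=0$. If $N$ is bounded, then $R\ll|\mathcal C|\ll X^\alpha$. We may therefore assume that $N$ is large and that $N^k<X$.

Let $P$ and $Y$ be the largest powers of $b$ such that
\begin{equation}\label{eq:PY}
P\le\frac{N}{k2^{k+1}},\qquad Y\le N^{k-\alpha},
\end{equation}
and put $H=N^k/Y$. Then $b\le P\asymp N$ and $1\le H\asymp N^\alpha$. The bound we aim for is of size
\begin{equation}\label{eq:target}
\mathscr T:=(X/Y)^\alpha N^{1-\alpha}\asymp X^\alpha N^{-\delta}.
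\end{equation}

For the rest of this section assume that $X>PY$, and set
\[
q=\min\Big(P,\frac{X}{PY}\Big).
\]
This is a power of $b$ with $b\le q\le P$ and $q^2Y\le X$. The blocks $v,w,z$ in \eqref{eq:blocks} belong to
\[
V=\mathcal C(1,q),\qquad W=\mathcal C(qY,q),\qquad Z=\mathcal C\big(q^2Y,X/(q^2Y)\big),
\]
respectively. By \eqref{eq:thin},
\begin{equation}\label{eq:sizes}
|V|,|W|\ll q^\alpha,\qquad |Z|\ll\big(X/(q^2Y)\big)^\alpha.
\end{equation}
For an integer $h\ge1$ write $\beta=h/H$. For $z\in Z$ define
\[
G_h(n)=\sum_{v\in V}e_q\big(hv\overline n^{\,k}\big),\qquad
f_{h,z}(n)=\sum_{w\in W}e\big(-\beta(w+qz)(N/n)^k\big).
\]
Finally, let
\[
S(h)=\max_{z\in Z}\ \max_{I}\Big|\sum_{\substack{n\in I\\(n,q)=1}}G_h(n)f_{h,z}(n)\Big|,
\]
where $I$ runs over the subintervals of $(N,2N]$.

\begin{prop}\label{prop:translation}
If $X>PY$, then
\[
R\ll\mathscr T+\Big(\frac X{q^2Y}\Big)^{\alpha}\frac1H\sum_{1\le h\le2^kH}S(h).
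\]
\end{prop}

The two subsections below give the proof.

\subsection{Translation to exponential sums}

Let $(a,n)$ be a pair counted by $R$. Write $a=mn^k$ and decompose $a$ as in \eqref{eq:blocks}. Since $(n,q)=1$, we have
\[
m\equiv v\overline n^{\,k}\pmod q,\qquad 0\le\frac{mn^k}{qY}-(w+qz)<1.
\]
Hence, with $\theta$ as in Lemma \ref{lem:poisson},
\[
R\le\sum_{\substack{v\in V,\ w\in W\\ z\in Z}}\ \sum_{\substack{n\sim N\\(n,q)=1}}\ \sum_{m\equiv v\overline n^{\,k}\,(q)}\theta\Big(\frac{mn^k}{qY}-(w+qz)\Big).
\]
Write $m=m_0+qj$, where $m_0$ is a fixed member of the class. Apply Lemma \ref{lem:poisson} with $\lambda=Y/n^k$ and $x=m_0/q-(w+qz)Y/n^k$. The sum over $m$ becomes
\begin{equation}\label{eq:dual}
\frac{Y}{n^k}\sum_{h\in\mathbb Z}\widehat\theta\Big(\frac{hY}{n^k}\Big)e_q\big(hv\overline n^{\,k}\big)e\Big(-\frac{hY(w+qz)}{n^k}\Big).
\end{equation}
By the support of $\widehat\theta$, only terms with $|h|\le n^k/Y\le2^kH$ occur.

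\subsection{Concluding}

By \eqref{eq:sizes}, the frequency $h=0$ contributes
\[
\ll|V||W||Z|\,\frac NH\ll(X/Y)^\alpha N^{1-\alpha}=\mathscr T.
\]
As $\widehat\theta$ is real and even, the terms $h$ and $-h$ in \eqref{eq:dual} are complex conjugates. For $1\le h\le2^kH$ we have $hY/n^k=\beta(N/n)^k$, so the frequency $h$ contributes
\[
\frac1H\sum_{z\in Z}\ \sum_{\substack{n\sim N\\(n,q)=1}}\omega(n)G_h(n)f_{h,z}(n),\qquad
\omega(x)=(N/x)^k\,\widehat\theta\big(\beta(N/x)^k\big).
\]
On $[N,2N]$ we have $\omega\ll1$ and $\omega'\ll1/N$, uniformly for $0<\beta\le2^k$. By partial summation, this contribution is $O(|Z|S(h)/H)$. Proposition \ref{prop:translation} follows from \eqref{eq:sizes}. \qed

\section{Conductors comparable to $N$}\label{sec:large-q}

Here the members of $\mathcal C$ are long enough to accommodate two blocks of size about $N$ besides the freed window.

\begin{prop}\label{prop:large-q}
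Suppose $X\ge P^2Y$. For $1\le h\le2^kH$,
\[
S(h)\ll q^\alpha\Big(\frac{(h,q)Nq}{\beta}\Big)^{1/2}.
\]
\end{prop}

\begin{proof}
We have $q=P\asymp N$, so each class modulo $q$ contains $O(1)$ integers $n\sim N$. By Lemma \ref{lem:arith},
\[
\sum_{\substack{n\sim N\\(n,q)=1}}|G_h(n)|^2\ll(h,q)q|V|.
\]
The block $z$ enters $f_{h,z}(n)$ only through a factor of modulus one. Lemma \ref{lem:arch} therefore gives
\begin{equation}\label{eq:f-mean}
\sum_{n\sim N}|f_{h,z}(n)|^2\ll\frac{N|W|}\beta.
\end{equation}
The claim follows from Cauchy--Schwarz and \eqref{eq:sizes}.
\end{proof}

Note that \eqref{eq:f-mean} uses only $q\le N$, so it holds throughout the range $X>PY$.

\section{Large $N$ relative to the conductors}\label{sec:large-N}

When $q$ is much smaller than $N$, the preceding argument loses a factor $(N/q)^{1/2}$. We recover this factor from the oscillation of $f_{h,z}$ along progressions modulo $q$.

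\begin{prop}\label{prop:large-N}
Suppose $PY<X<P^2Y$. For $1\le h\le2^kH$,
\[
S(h)\ll q^\alpha\Big(\frac{(h,q)Nq\log N}{\beta}\Big)^{1/2}.
\]
\end{prop}

\begin{proof}
In this range $q=X/(PY)<P$. Thus $Z$ consists of the leading digits $\lfloor a/(q^2Y)\rfloor$ of integers $a\in[X/b,X)$, and $X/(q^2Y)=P/q\ge b$. Every $z\in Z$ therefore satisfies $P/(bq)\le z<P/q$, whence
\begin{equation}\label{eq:u-size}
P/b\le w+qz<P\qquad(w\in W,\ z\in Z).
\end{equation}

Fix $z$ and $I$ attaining the maximum in $S(h)$, and write $f=f_{h,z}$. Since $G_h$ has period $q$, Cauchy--Schwarz over the residue classes and Lemma \ref{lem:arith} give
\begin{equation}\label{eq:CS}
S(h)^2\ll(h,q)q|V|\sum_{r(q)}\Big|\sum_{\substack{n\in I\\ n\equiv r\,(q)}}f(n)\Big|^2
=(h,q)q|V|\sum_{|\ell|\le N/q}C_\ell,
\end{equation}
where
\[
C_\ell=\sum_{n,\,n+\ell q\in I}f(n+\ell q)\overline{f(n)}.
\]
We have $C_{-\ell}=\overline{C_\ell}$. By Cauchy--Schwarz and \eqref{eq:f-mean},
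\begin{equation}\label{eq:short}
C_\ell\ll N|W|/\beta
\end{equation}
for every $\ell$. We shall use this for bounded $\ell$.

Now let $\ell\ge1$ and $s=\ell q$. Expanding $f$, we see that $C_\ell$ is a sum of $|W|^2$ exponential sums $\sum_ne(\phi(n))$. Each runs over an interval on which $x,x+s\in(N,2N]$, and has phase
\[
\phi(x)=\beta N^k\Big(\frac u{x^k}-\frac{u'}{(x+s)^k}\Big),
\]
where $u=w+qz$ and $u'=w'+qz$ for some $w,w'\in W$. Differentiating,
\begin{equation}\label{eq:derivative}
-\phi'(x)=k\beta N^k\Big(\frac u{x^{k+1}}-\frac{u'}{(x+s)^{k+1}}\Big).
\end{equation}
By \eqref{eq:u-size}, both fractions in the bracket lie between $0$ and $PN^{-k-1}$. Hence \eqref{eq:PY} gives
\[
|\phi'(x)|\le k2^kP/N\le1/2.
\]

For a lower bound, write the bracket in \eqref{eq:derivative} as
\[
u\Big(\frac1{x^{k+1}}-\frac1{(x+s)^{k+1}}\Big)+\frac{u-u'}{(x+s)^{k+1}}.
\]
The first term is at least
\[
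\frac Pb\cdot\frac{(k+1)s}{(2N)^{k+2}}\ge c\,\ell qN^{-k-1},
\]
where $c>0$ depends only on $b$ and $k$. The second term is at most $qN^{-k-1}$ in absolute value, because $|u-u'|<q$. Consequently
\[
|\phi'(x)|\gg\frac{\beta\ell q}N\qquad\text{whenever }\ell\ge\ell_0:=2/c.
\]

Finally, $\phi''(x)=0$ is equivalent to $(1+s/x)^{k+2}=u'/u$, which has at most one positive solution. So the interval of summation splits into at most two pieces on which $\phi'$ is monotonic. Lemma \ref{lem:KL} and the inequality $|W|\le q$ yield
\[
C_\ell\ll|W|^2\frac N{\beta\ell q}\le\frac{N|W|}{\beta\ell}\qquad(\ell\ge\ell_0).
\]
Together with \eqref{eq:short}, this shows that the sum over $\ell$ in \eqref{eq:CS} is
\[
\ll\beta^{-1}N|W|\log N.
\]
The proposition follows from \eqref{eq:sizes}.
\end{proof}

For still larger $N$, a direct count suffices.

\begin{prop}\label{prop:very-large}
If $X\le PY$, then $R\ll\mathscr T$.
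\end{prop}

\begin{proof}
Write $a=mn^k$, so that $1\le m\le X/N^k$. Since $P\le N<X$, condition \eqref{eq:thin} shows that $\mathcal C$ is covered by $O(P^\alpha)$ intervals of length $X/P$.

Fix $m$ and one of these intervals. Suppose that $N<n<n'\le2N$, and that $mn^k$ and $mn'^k$ are members of $\mathcal C$ in this interval. Then
\[
\frac XP\ge m(n'^k-n^k)\ge\frac{kmn^k}{n}(n'-n)\ge\frac{kX}{2bN}(n'-n).
\]
Thus $n'-n\ll1$, and there are $O(1)$ possible values of $n$. Using $X/Y\le P\le N$, we conclude that
\[
R\ll XN^{\alpha-k}\asymp X/Y\le(X/Y)^\alpha N^{1-\alpha}=\mathscr T.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:divisors}}\label{sec:proof1}

If $X\le PY$, the theorem follows from Proposition \ref{prop:very-large} and \eqref{eq:target}. Suppose that $X>PY$. Propositions \ref{prop:large-q} and \ref{prop:large-N}, followed by Lemma \ref{lem:gcd}, give
\[
\frac1H\sum_{1\le h\le2^kH}S(h)
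\ll q^\alpha\sqrt{Nq\log N}\cdot\frac1{\sqrt H}\sum_{1\le h\le2^kH}\sqrt{\frac{(h,q)}h}
\ll q^\alpha\sqrt{Nq\log N}.
\]
Inserting this in Proposition \ref{prop:translation}, we obtain
\[
R\ll\mathscr T+(X/Y)^\alpha N^{1/2}q^{1/2-\alpha}\sqrt{\log N}.
\]
Since $q\le N$ and $\alpha\le1/2$, the right-hand side is $O(\mathscr T\sqrt{\log N})$. The theorem follows from \eqref{eq:target}. \qed

\section{Small power divisors}\label{sec:small}

From now on $\alpha=\log t/\log b$. The next estimate is of the type proved in \cite{EMS}. We include the standard argument in order to cover all digit sets, and moduli sharing a factor with $b-1$.

\begin{prop}\label{prop:small}
There is a $c>0$ such that, for $x\ge b$ and $n\ge1$ with $(n,bg)=1$,
\[
\sum_{\substack{a\in\mathscr W^*(x)\\ n^k\mid a}}1=\frac{|\mathscr W^*(x)|}{n^k}+O\Big(x^\alpha\exp\Big(-\frac{c\log x}{\log2n}\Big)\Big).
\]
\end{prop}

\begin{proof}
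We may assume $n>1$. Let $M=(bg)^k$ and $Q=Mn^k$. Whether an element of $\mathscr W$ lies in $\mathscr W^*$ depends only on its class modulo $M$. We expand this condition and the condition $n^k\mid a$ in additive characters. It then suffices to bound $\sum_{a\in\mathscr W(x)}e(a\xi)$ by the stated error term, for
\[
\xi=\frac h{n^k}+\frac rM,\qquad h,r\in\mathbb Z,\quad n^k\nmid h.
\]

As $(n,bg)=1$, none of the numbers $gb^i\xi$ with $i\ge0$ is an integer. Hence $\|gb^i\xi\|\ge1/Q$. Also $\|by\|=b\|y\|$ whenever $\|y\|\le1/(2b)$. It follows that any $\lceil\log_bQ\rceil$ consecutive indices include an $i$ with $\|gb^i\xi\|>1/(2b)$.

Since $g$ is a fixed integer combination of differences of digits, for such an $i$ there are $d,d'\in\mathcal D$ with $\|(d-d')b^i\xi\|\gg1$. Therefore
\[
\Big|\sum_{d\in\mathcal D}e(db^i\xi)\Big|\le te^{-c_1}
\]
for a constant $c_1>0$. Put $\mathscr S_j=\{\sum_{i<j}d_ib^i:d_i\in\mathcal D\}$. Then, for a constant $c_2>0$,
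\[
\Big|\sum_{a\in\mathscr S_j}e(a\xi)\Big|=\prod_{i<j}\Big|\sum_{d\in\mathcal D}e(db^i\xi)\Big|\ll\big(te^{-c_2/\log Q}\big)^j.
\]
After decreasing $c_2$, we may assume that $te^{-c_2/\log Q}\ge3/2$.

Now sort the elements of $\mathscr W(x)$. Those with fewer digits than $\lfloor x\rfloor$ are sorted by length and leading digit. The others are sorted by the first digit in which they differ from $\lfloor x\rfloor$. This partitions $\mathscr W(x)$ into translates of the sets $\mathscr S_j$, with $O(1)$ translates for each $0\le j\le\log_bx$. Summing the geometric series and using $\log Q\asymp\log2n$ completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:asymptotic}}\label{sec:proof2}

\subsection{The asymptotic formula}

By M\"obius inversion over the primes not dividing $bg$,
\begin{equation}\label{eq:mobius}
\sum_{\substack{a\in\mathscr W(x)\\ a\ k\text{-free}}}1=\sum_{(n,bg)=1}\mu(n)\sum_{\substack{a\in\mathscr W^*(x)\\ n^k\mid a}}1.
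\end{equation}
Let $D=\exp(c_0\sqrt{\log x})$, where $c_0>0$ is a sufficiently small constant. By Proposition \ref{prop:small}, the terms with $n\le D$ contribute
\[
|\mathscr W^*(x)|\sum_{\substack{n\le D\\(n,bg)=1}}\frac{\mu(n)}{n^k}+O\Big(Dx^\alpha\exp\Big(-\frac{c\log x}{\log2D}\Big)\Big).
\]
The error term here is $O(x^\alpha/D)$. Completing the series costs a further $O(x^\alpha/D)$ and gives the main term of the theorem.

For $n>D$, cover $\mathscr W(x)$ by the $\alpha$-thin sets $\mathcal C_L=\mathscr W\cap[b^{L-1},b^L)$ with $1\le L\le1+\log_bx$. The remaining terms of \eqref{eq:mobius} are at most
\[
\sum_{L\le1+\log_bx}\ \sum_{j\ge0}R(\mathcal C_L,2^jD)
\]
in absolute value. If $\alpha\le1/2$, then $\delta>0$ by \eqref{eq:condition}, and Theorem \ref{thm:divisors} bounds this by $O(x^\alpha D^{-\delta/2})$. If $\alpha>1/2$, then $k\alpha>1$, and Lemma \ref{lem:trivial} bounds it by $O(x^\alpha D^{1-k\alpha})$. The asymptotic formula follows.

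\subsection{Size of the main term}

Let $a_0\in\mathscr W$ be $k$-free with $j\ge k$ digits. Let $Q$ be the product of $p^k$ over the primes $p\mid g$ with $p\nmid b$, and fix $r\ge1$ with $b^r\equiv1\pmod Q$.

Take any sequence $s_0,\dots,s_{m-1}$ of elements of $\mathscr S_r$. Append at most $Qt^r$ further terms so that the number of occurrences of each element of $\mathscr S_r$ is divisible by $Q$. Then
\[
u=\sum_is_ib^{ri}\equiv\sum_is_i\equiv0\pmod Q.
\]
The integer $a_0+b^ju$ lies in $\mathscr W$ and is congruent to $a_0$ modulo $b^kQ$, so it lies in $\mathscr W^*$. Different initial sequences give different integers. We obtain $t^{rm}$ elements of $\mathscr W^*$ below $b^{rm+O(1)}$, and hence $|\mathscr W^*(x)|\gg x^\alpha$ for large $x$. \qed

\subsection{Proof of Corollary \ref{cor:main}}

The function $\alpha+1/\alpha$ is decreasing on $(0,1]$. If $\mathcal D=\{0,1\}$, then $g=1$. Moreover, when $\mathscr W$ is listed in increasing order, the last $k$ digits run periodically through all $2^k$ patterns.

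(A) Since $6^5<2^{13}$, we have $\alpha>5/13$, and $5/13+13/5=194/65<3$. Thus Theorem \ref{thm:asymptotic} applies with $k=2$. An element of $\mathscr W$ is divisible by $4$ or $9$ exactly when it ends in $00$. The density is therefore
\[
\frac34\cdot\frac6{\pi^2}\cdot\frac43\cdot\frac98=\frac{27}{4\pi^2}.
\]

(B) Since $13^7<2^{26}$, we have $\alpha>7/26$, and $7/26+26/7=725/182<4$. Thus Theorem \ref{thm:asymptotic} applies with $k=3$. Every element of $\mathscr W$ ending in $1$ lies in $\mathscr W^*$, which gives a positive proportion. For $b=10$, an element is divisible by $8$ or $125$ exactly when it ends in $000$. The density is therefore
\[
\frac78\cdot\frac1{\zeta(3)}\cdot\frac87\cdot\frac{125}{124}=\frac{125}{124\zeta(3)}.
\]

(C) Condition \eqref{eq:condition} holds as in (B), so it suffices to exhibit one cube-free element with three digits. If $\mathcal D$ contains a digit $d$ with $1\le d\le7$, take $111d=3\cdot37\cdot d$. For $\{0,9\}$ take $909=3^2\cdot101$, and for $\{8,9\}$ take $889=7\cdot127$. \qed

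\end{document}
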